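\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{center}
{\Large\bf Spanning trees on the simple cubic lattice\\[2pt]
and the arithmetic-geometric mean}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the five-term ${}_5F_4$ formula of Guttmann and
Rogers for the spanning tree generating function of the simple cubic lattice.
The proof covers the whole range of their theorem, including the endpoint that
yields the spanning tree constant. It rests on a three-term recurrence, which
we derive, and on two classical formulas due to Clausen and Gauss. It needs no
modular forms, modular equations or singular moduli, and every step can be
checked by hand.
\end{abstract}

\section{Introduction}

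The spanning tree generating function of the simple cubic lattice is a linear
combination of five logarithms and five ${}_5F_4$ functions. Guttmann and
Rogers \cite{GR} discovered this formula and proved it by parameterising every
term with modular functions. It turns out that the parameterisation can be
avoided altogether. After differentiation the formula reduces to two linear
relations between polynomials of degree at most four.

Section 2 fixes the notation and describes earlier work. In Section 3 we show
that three finite sums satisfy the same recurrence, which gives a two-term
formula on part of the range. In Section 4 the arithmetic-geometric mean splits
one of these two terms into four. In Section 5 a few inequalities extend the
result to the whole range, and we arrive at Theorem~\ref{main}, which is
Theorem~1 of \cite{GR}.

\section{Spanning trees and Mahler measures}

For $t\ge6$, the Mahler measure of $t+x+x^{-1}+y+y^{-1}+z+z^{-1}$ is
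\begin{equation}\label{g1}
g_1(t)=\log t-\sum_{k=1}^{\infty}\frac{(2k)!\,d_k}{2k\,t^{2k}},
\qquad\text{where}\quad
d_k=\frac1{k!^2}\sum_{j=0}^k\binom kj^2\binom{2j}j .
\end{equation}
As in \cite{GR}, we take the series as the definition. The integer
$(2k)!\,d_k\le36^k$ counts closed walks of length $2k$ on the simple cubic
lattice, so $g_1$ is analytic for $t>6$. The spanning tree generating function
is $g_1(6/z)$, the spanning tree constant is $\lambda_{sc}=g_1(6)$, and
$tg_1'(t)$ is the lattice Green function at $z=6/t$.

The hypergeometric functions in the formula are
\begin{align*}
f_2(u)&=\log|u|-\frac8u\,
{}_5F_4\left(\substack{\frac32,\frac32,\frac32,1,1\\2,2,2,2};\frac{64}u\right),&
f_4(u)&=\log|u|-\frac{24}u\,
{}_5F_4\left(\substack{\frac54,\frac32,\frac74,1,1\\2,2,2,2};\frac{256}u\right).
\end{align*}
Here ${}_5F_4$ is the principal branch, which is analytic off $[1,\infty)$.
Both functions are therefore real analytic for $u<0$ and for $u>256$, and both
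equal $\log|u|+o(1)$ as $|u|\to\infty$. For large $t$ and $|u|$, termwise
differentiation gives
\begin{equation}\label{der}
\begin{gathered}
tg_1'(t)=\sum_{k\ge0}\frac{(2k)!\,d_k}{t^{2k}},\qquad
uf_2'(u)={}_3F_2\left(\substack{\frac12,\frac12,\frac12\\1,1};\frac{64}u\right),\\
uf_4'(u)=\sum_{k\ge0}\frac{(4k)!}{k!^4\,u^k}
={}_3F_2\left(\substack{\frac14,\frac12,\frac34\\1,1};\frac{256}u\right).
\end{gathered}
\end{equation}

Joyce \cite{J73,J98} evaluated the Green function in terms of elliptic
integrals. Bertin \cite{Be} found a $q$-expansion of $g_1$, starting from the
modular solution of a Picard--Fuchs equation by Peters and Stienstra \cite{PS}.
Rogers \cite{R09} obtained such expansions for $f_2$ and $f_4$ from Clausen's
formula and Ramanujan's theory of elliptic functions. Comparing them with
Bertin's, he proved the two-term formula \eqref{two} below for large $t$.
Glasser \cite{Gl} later reached an equivalent formula by computer integration
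of the Green function. The two-term formula meets a branch point at $t=10$, so
it does not reach $\lambda_{sc}$.

Guttmann and Rogers overcame this by combining the three $q$-expansions with a
functional equation for an integrated Eisenstein series. They then eliminated
$q$ using eta function identities and the modular equation of degree three,
located the endpoint using singular moduli, and checked by computer that no
branch cut is met. Samart \cite[\S5]{Sa} has since given a related five-term
functional equation for three-variable Mahler measures. None of these results
is assumed below.

\section{The lattice Green function}

\subsection{A three-term recurrence}

We first derive the well-known recurrence for $d_k$ by the usual device of
cubing a Bessel series (compare \cite{GM}). Let $y=\sum x^k/k!^2$ and
$\theta=x\,d/dx$. Vandermonde's identity gives $y^3=\sum d_kx^k$. Since
$\theta^2y=xy$, we have
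\[
(\theta^2-3x)\,y^3=6y(\theta y)^2,\qquad
(\theta^2-3x)\bigl[6y(\theta y)^2\bigr]=4\theta\bigl(x\,\theta (y^3)\bigr).
\]
Substituting the first equation into the second and taking the coefficient of
$x^{k+1}$, we get
\begin{equation}\label{drec}
(k+1)^4d_{k+1}-(10k^2+10k+3)\,d_k+9d_{k-1}=0\qquad(k\ge0,\ d_{-1}=0).
\end{equation}

Now let $\LL$ be the difference operator
\[
\LL w_n=9(n+1)^3w_{n+1}-(2n+1)(7n^2+7n+3)\,w_n+9n^3w_{n-1}.
\]
We apply it, for $m=1$ and $m=3$, to
\[
e_k=e_k^{(m)}(n)=m^n\,\frac{(-n)_k\,(n+1)_{mk}}{(9m)^k},
\]
where $(a)_k=a(a+1)\cdots(a+k-1)$. For irrational $n$,
\begin{equation}\label{pf}
\begin{split}
\frac{\LL e_k}{e_k}
&=9m(n+1)^3\,\frac{n+mk+1}{n-k+1}-(2n+1)(7n^2+7n+3)
+\frac{9n^3}{m}\,\frac{n-k}{n+mk}\\
&=C_m\left[\frac{9mk^4}{(n-k+1)(n+mk)}+Q_m\right],
\end{split}
\end{equation}
where $C_m=(m+1)(mn+n+m)$ and
\[
Q_1=10k^2+10k+3+(n-k)(n+k+1),\qquad Q_3=(n+3k+1)(n+3k+2).
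\]
The second equality in \eqref{pf} is a partial fraction expansion in $k$. Both
sides have residue $-9m(m+1)(n+1)^4$ at $k=n+1$ and residue $9(m+1)n^4/m^3$ at
$k=-n/m$. Both are bounded as $k\to\infty$, because
$Q_m=9k^2+9(n+1-n/m)k+O(1)$. At $k=0$ both equal $4n^3+6n^2+14n+6$ if $m=1$,
and $16n^3+60n^2+68n+24$ if $m=3$.

Multiplying \eqref{pf} by $e_k$ gives
\begin{align}
\LL e_k&=C_1\bigl[(10k^2+10k+3)\,e_k-9e_{k+1}-k^4e_{k-1}\bigr]
&&(m=1),\label{tel1}\\
\LL e_k&=C_3\bigl[h_k-k^4h_{k-1}\bigr],\qquad h_k=(n+3k+1)(n+3k+2)\,e_k
&&(m=3),\label{tel3}
\end{align}
with $e_{-1}=h_{-1}=0$. Apart from the factor $m^n$ these are polynomial
identities in $n$, so they also hold for every integer $n$. For every integer
$n$, positive or not, the sums
\[
A_n=\sum_{k\ge0}d_k\,e_k^{(1)}(n),\qquad
B_n=\sum_{k\ge0}\frac{e_k^{(3)}(n)}{k!^4}
\]
terminate. If we multiply \eqref{tel1} by $d_k$ and sum, the coefficient of
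each $e_k$ on the right vanishes by \eqref{drec}. If we divide \eqref{tel3} by
$k!^4$ and sum, the right side telescopes. Thus $\LL A_n=\LL B_n=0$.

The equation $\LL w_n=0$ is invariant under $n\mapsto-1-n$, so $3B_{-1-n}$ is a
third solution. On $n\ge0$ a solution is determined by $w_0$, since the
coefficient of $w_{n-1}$ vanishes at $n=0$. As $A_0=B_0=3B_{-1}=1$, we conclude
that
\begin{equation}\label{three}
A_n=B_n=3B_{-1-n}\qquad(n\ge0).
\end{equation}

The integers $(-9)^nA_n$ are the Almkvist--Zudilin numbers \cite{AZ}, and the
identities \eqref{three} are known. They are equivalent to ${}_3F_2$
transformations that Rogers \cite[\S3]{R09} found by differentiating his
modular formula; see also Chan and Zudilin \cite{CZ}. Sun \cite{Sun} noted that
the second one follows from a common recurrence. The method used above is
creative telescoping \cite{Ze}. With a direct proof of \eqref{three} in hand,
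we can run Rogers's argument backwards.

\subsection{Integration of the Green function}

By the binomial theorem,
\[
\frac{(i+j)!\,x^i}{(1+x)^{i+j+1}}=\sum_{n\ge0}(-n)_i\,(n+1)_j\,(-x)^n .
\]
Take $(i,j,x)=(k,k,9v)$, multiply by $d_k/9^k$ and sum over $k$. Do the same
with $(k,3k,27v)$ and with $(3k,k,3v)$, multiplying in these two cases by
$1/(27^kk!^4)$. The coefficients of $(-9v)^n$ on the right are the three
members of \eqref{three}. Hence, if $v>0$ is small and
\begin{equation}\label{tXY}
t=\frac{1+9v}{\sqrt v},\qquad X=\frac{(1+27v)^4}{v},\qquad
Y=\frac{(1+3v)^4}{v^3},
\end{equation}
then \eqref{der} shows that
\[
\frac{tg_1'(t)}{1+9v}=\frac{Xf_4'(X)}{1+27v}=\frac{Yf_4'(Y)}{1+3v}.
\]
Call the common value $F(v)$. By the chain rule,
\[
v\frac{d}{dv}\bigl[20g_1(t)-f_4(X)-3f_4(Y)\bigr]
=\bigl[-10(1-9v)+(1-81v)+9(1-v)\bigr]F(v)=0 .
\]
The bracket on the left is $\log\bigl(t^{20}/(XY^3)\bigr)+o(1)$, which tends to
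$0$ with $v$. So for small $v>0$,
\begin{equation}\label{two}
g_1(t)=\frac1{20}f_4(X)+\frac3{20}f_4(Y).
\end{equation}

\section{The arithmetic-geometric mean and hypergeometric identities}

We now quote two classical results. The first is Clausen's formula in the form
\begin{equation}\label{clausen}
{}_3F_2\left(\substack{\sigma,\frac12,1-\sigma\\1,1};4x(1-x)\right)
={}_2F_1\left(\substack{\sigma,1-\sigma\\1};x\right)^2
\qquad(|x|\text{ small});
\end{equation}
see \cite[(16.12.2) and (15.8.18)]{NIST}. The second is Gauss's theorem
\cite[Ch.~1]{BB} that the symmetric function
\begin{equation}\label{gauss}
I(a,b)=\frac2\pi\int_0^{\pi/2}\frac{d\phi}{\sqrt{a^2\cos^2\phi+b^2\sin^2\phi}}
\qquad\text{satisfies}\qquad
I(a,b)=I\Bigl(\frac{a+b}2,\sqrt{ab}\Bigr)
\end{equation}
for $a,b>0$. By analyticity this also holds for complex $a,b$ near $1$, and
these are the only values we use.

Put $c=(a^2+b^2)/2$ and $\xi=(a^2-b^2)/(a^2+b^2)$. The expression under the
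root in the integral equals both $b^2\bigl(1-(1-a^2/b^2)\cos^2\phi\bigr)$ and
$c\,(1+\xi\cos2\phi)$. Expanding each form binomially and integrating, we find
\begin{equation}\label{Iexp}
I(a,b)=\frac1b\;{}_2F_1\left(\substack{\frac12,\frac12\\1};1-\frac{a^2}{b^2}\right)
=\frac1{\sqrt c}\;{}_2F_1\left(\substack{\frac14,\frac34\\1};\xi^2\right).
\end{equation}
The second expression, with \eqref{der} and \eqref{clausen}, gives
\begin{equation}\label{W}
uf_4'(u)=c\,I(a,b)^2\qquad\text{when}\qquad
u=\frac{64}{\xi^2(1-\xi^2)}=\frac{16(a^2+b^2)^4}{a^2b^2(a^2-b^2)^2}.
\end{equation}

Let $\alpha>0$ be small and set $r=\sqrt{1-\alpha}$. In the following diagram
each arrow replaces an unordered pair by its arithmetic and geometric means:
\[
\bigl\{1\pm\sqrt\alpha\bigr\}\longrightarrow\{1,r\}\longrightarrow
\Bigl\{\frac{1+r}2,\sqrt r\Bigr\}\longleftarrow
\Bigl\{\sqrt r\pm i\,\frac{1-r}2\Bigr\}.
\]
By \eqref{gauss}, $I^2$ takes the same value $J$ at all four pairs. Formula
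\eqref{W} therefore gives $u_jf_4'(u_j)=c_jJ$ for the first four rows of the
table below, which correspond to the pairs from left to right. For the last
row, the first expression in \eqref{Iexp} and \eqref{clausen} with $x=1-r^{-2}$
give $u_5f_2'(u_5)=c_5J$.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
j&u_j&c_j&N_j=c_j\,r(1-r^2)\,\dfrac{d}{dr}\log|u_j|\\[3pt] \hline
1&\dfrac{16(2-r^2)^4}{r^4(1-r^2)}&2-r^2&-8+8r^2+2r^4\\
2&\dfrac{16(1+r^2)^4}{r^2(1-r^2)^2}&\dfrac{1+r^2}2&-1+6r^2-r^4\\
3&\dfrac{4(1+6r+r^2)^4}{r(1+r)^2(1-r)^4}&\dfrac{1+6r+r^2}8
 &\dfrac{-1+20r+26r^2+20r^3-r^4}8\\
4&-\dfrac{4(1-6r+r^2)^4}{r(1-r)^2(1+r)^4}&-\dfrac{1-6r+r^2}4
 &\dfrac{1+20r-26r^2+20r^3+r^4}4\\
5&-\dfrac{16r^4}{1-r^2}&r^2&4r^2-2r^4
\end{array}
\]
The last column is found by logarithmic differentiation. For example,
\[
8N_3=4r(1-r^2)(6+2r)+(1+6r+r^2)(7r^2+2r-1),\qquad N_4(r)=-2N_3(-r).
\]
The operator $r(1-r^2)\,d/dr$ sends $f_4(u_j)$ to $N_jJ$ for $j\le4$, and sends
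$f_2(u_5)$ to $N_5J$. From the table,
\[
N_1=9N_2-4N_3+2N_4-5N_5 .
\]
It follows that, for small $\alpha>0$,
\begin{equation}\label{split}
f_4(u_1)=9f_4(u_2)-4f_4(u_3)+2f_4(u_4)-5f_2(u_5)
\end{equation}
up to an additive constant. As $\alpha\to0$, the quantities $|u_1|,\dots,|u_5|$
are asymptotic to the powers of $16/\alpha$ with exponents $1,2,4,2,1$. Since
$1=18-16+4-5$, the constant is zero. The first row of the table corresponds to
Glasser's expression of the ${}_5F_4$ as an integral of a squared elliptic
integral \cite[Appendix~A]{Gl}.

\section{The simple cubic spanning tree generating function}

To combine \eqref{two} and \eqref{split} we need $X=u_1$. Following \cite{GR},
let
\begin{equation}\label{ab}
\alpha=p\left(\frac{2+p}{1+2p}\right)^3,\qquad
\beta=p^3\,\frac{2+p}{1+2p},
\end{equation}
so that
\[
1-\alpha=\frac{(1+p)(1-p)^3}{(1+2p)^3},\qquad
1-\beta=\frac{(1-p)(1+p)^3}{1+2p}.
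\]
Take $v=E/D$, where $E=p(1+p)^2$ and $D=(1-p)^2(2+p)(1+2p)$. Then
\begin{align*}
D+9E&=2(1+p+p^2)(1+4p+p^2),& DE&=p(1-p^2)^2(2+p)(1+2p),\\
D+27E&=2(1+2p)^3(1+\alpha),& D^3E&=(1+2p)^{12}\alpha(1-\alpha)^2,\\
D+3E&=2(1+2p)(1+\beta),& DE^3&=(1+2p)^4\beta(1-\beta)^2,
\end{align*}
and these three lines turn \eqref{tXY} into
\[
t=\frac{2(1+p+p^2)(1+4p+p^2)}{(1-p^2)\sqrt{p(2+p)(1+2p)}},\qquad
X=\frac{16(1+\alpha)^4}{\alpha(1-\alpha)^2}=u_1,\qquad
Y=\frac{16(1+\beta)^4}{\beta(1-\beta)^2}.
\]
For small $p>0$ we may thus substitute \eqref{split} into \eqref{two}, and we
obtain
\begin{equation}\label{five}
g_1(t)=-\frac14f_2(u_5)+\frac9{20}f_4(u_2)+\frac3{20}f_4(Y)
+\frac1{10}f_4(u_4)-\frac15f_4(u_3).
\end{equation}

It remains to extend the range of \eqref{five}. With $s=p+1/p$ we have
\[
t-6=\frac{(1-3\sqrt v)^2}{\sqrt v},\qquad D-9E=2p^2(s^2-4s-14).
\]
So $t>6$ for $0<p<p_0$ and $t=6$ at $p=p_0$, where
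\[
p_0=\tfrac12\bigl(2+3\sqrt2-2\sqrt3-\sqrt6\bigr)
\]
is the smaller root of $p+1/p=2+3\sqrt2$. Since $2+3\sqrt2>6+\frac16$, we have
$p_0<\frac16$.

Suppose that $0<p<\frac16$. Then $1>r^2=1-\alpha>(5/8)^3>1/5$. In particular
$6r>1+r^2$, so $u_4$ and $u_5$ are finite and strictly negative. The values of
$\xi$ in \eqref{W} that belong to $u_3$ and $u_2$ satisfy
\[
0<\frac{(1-r)^2}{1+6r+r^2}<\frac{1-r^2}{1+r^2}<\frac23 .
\]
For both of them $0<\xi^2(1-\xi^2)<\frac14$, so $u_2$ and $u_3$ exceed $256$.
Finally $0<\beta<2p^3<\frac1{16}$, so $Y>16/\beta>256$.

The right side of \eqref{five} is therefore real analytic on $(0,\frac16)$, and
the left side is real analytic on $(0,p_0)$. By the identity theorem,
\eqref{five} holds on $(0,p_0)$. The series in \eqref{g1} has positive terms,
so $g_1(t)\to g_1(6)$ as $t\downarrow6$ by monotone convergence, and
\eqref{five} holds at $p_0$ as well. Writing the $u_j$ in terms of $\alpha$, we
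have proved the following result.

\begin{theorem}[Guttmann and Rogers]\label{main}
Let $0<p\le\frac12\bigl(2+3\sqrt2-2\sqrt3-\sqrt6\bigr)$, and define $\alpha$
and $\beta$ by \eqref{ab}. Then
\begin{equation*}
\begin{split}
g_1&\left(\frac{2(1+p+p^2)(1+4p+p^2)}{(1-p^2)\sqrt{p(2+p)(1+2p)}}\right)\\
&=-\frac14f_2\left(-\frac{16(1-\alpha)^2}{\alpha}\right)
+\frac9{20}f_4\left(\frac{16(2-\alpha)^4}{\alpha^2(1-\alpha)}\right)
+\frac3{20}f_4\left(\frac{16(1+\beta)^4}{\beta(1-\beta)^2}\right)\\
&\qquad+\frac1{10}f_4\left(-\frac{4\left(1-\sqrt{1-\alpha}\right)^2
\left(2-\alpha-6\sqrt{1-\alpha}\right)^4}{\alpha^4\sqrt{1-\alpha}}\right)\\
&\qquad-\frac15f_4\left(\frac{4\left(1+\sqrt{1-\alpha}\right)^2
\left(2-\alpha+6\sqrt{1-\alpha}\right)^4}{\alpha^4\sqrt{1-\alpha}}\right).
\end{split}
\end{equation*}
At $p=0$, where all the arguments are infinite, the identity holds in the sense
that the difference of the two sides has limit zero.
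\end{theorem}

As $p$ runs through $(0,p_0]$, the variable $z=6/t$ covers $(0,1]$, so the
theorem gives the spanning tree generating function on that whole interval. The
choice $p=p_0$ gives $\lambda_{sc}$. There $v=1/9$, which accounts for the
value $Y=2304$ noticed in \cite{GR}.

\section{Conclusion}

We have derived the five-term formula from the partial fraction expansion
\eqref{pf} and the formulas of Clausen and Gauss. The proof also explains the
shape of the result. The two-term formula \eqref{two} breaks down because $X$
reaches the branch point $256$ at $v=1/81$. This argument belongs to the pair
$\{1\pm\sqrt\alpha\}$, and the arguments that replace it belong to neighbouring
pairs with the same arithmetic-geometric mean. Those arguments stay off the
branch cuts all the way to the spanning tree constant.

\begin{thebibliography}{99}

\bibitem{AZ} G Almkvist and W Zudilin (2006)
in {\it Mirror Symmetry V}, AMS/IP Stud. Adv. Math. {\bf 38}, 481--515.

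\bibitem{Be} M J Bertin (2008)
J. Number Theory {\bf 128}, 2890--2913.

\bibitem{BB} J M Borwein and P B Borwein (1987)
{\it Pi and the AGM}, Wiley, New York.

\bibitem{CZ} H H Chan and W Zudilin (2010)
Mathematika {\bf 56}, 107--117.

\bibitem{Gl} M L Glasser (2012)
{\it A note on a hyper-cubic Mahler measure and associated Bessel integral},
arXiv:1209.0878.

\bibitem{GM} M L Glasser and E Montaldi (1993)
Phys. Rev. E {\bf 48}, R2339--R2342.

\bibitem{GR} A J Guttmann and M D Rogers (2012)
{\it Spanning tree generating functions and Mahler measures},
arXiv:1207.2815.

\bibitem{J73} G S Joyce (1973)
Phil. Trans. Royal Soc. London {\bf A273}, 583--610.

\bibitem{J98} G S Joyce (1998)
J. Phys. A: Math. Gen. {\bf 31}, 5105--5115.

\bibitem{NIST} F W J Olver, D W Lozier, R F Boisvert and C W Clark, eds. (2010)
{\it NIST Handbook of Mathematical Functions}, Cambridge University Press.

\bibitem{PS} C Peters and J Stienstra (1989)
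in {\it Arithmetic of Complex Manifolds}, Lecture Notes in Math. {\bf 1399},
110--127.

\bibitem{R09} M D Rogers (2009)
Ramanujan J. {\bf 18}, 327--340, arXiv:0704.2438.

\bibitem{Sa} D Samart (2013)
{\it Mahler measures as linear combinations of $L$-values of multiple modular
forms}, arXiv:1303.6376.

\bibitem{Sun} Z-H Sun (2013)
{\it Congruences for Domb and Almkvist--Zudilin numbers}, arXiv:1302.1715.

\bibitem{Ze} D Zeilberger (1991)
J. Symbolic Comput. {\bf 11}, 195--204.

\end{thebibliography}
\end{document}
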